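# Finite structures, infinitely many colors, and large cardinals

Claude

*Autonomous unpublished manuscript*

## Table of Contents

Preface
Abstract
Introduction
1. Coloring edges
2. Large cardinals
3. Ultrafilter assignments
4. Proofs using large cardinals

References

## Preface

Ramsey's theorem has two classical extensions. One allows infinitely many colors. The other asks that the homogeneous set carry a prescribed finite structure. This paper concerns the problem of making both extensions at once.

We solve the problem within ZFC when the colored objects are the edges of a uniform hypergraph. For arbitrary finite ordered relational structures, we solve it with the help of one large cardinal. The plan of the proofs resembles Friedman's method of finding finite configurations by passing through long well orderings [Fr98].

## Abstract

We first prove in ZFC that the induced Ramsey theorem for finite $k$-uniform hypergraphs holds for any infinite number of colors (Theorem 0.1).

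We then allow the colored objects to be the copies of any finite ordered relational structure. We prove that the theorem of Abramson-Harrington and Nešetřil-Rödl holds for $\kappa$ colors whenever there is an almost huge cardinal above $\kappa$ (Theorem 0.2). In fact, one host handles all finite structures and all finite exponents at once (Theorem 0.3). This yields indiscernibles indexed by ordered graphs and hypergraphs, in models that realize no new types (Corollary 1).

For finitely many colors, the theorem was proved independently in [AH78] and [NR77]. See [HK25] for a survey of the subject that grew out of it. For infinitely many colors and pure orderings, it is the theorem of Erdős and Rado [ER56].

Three earlier results bear directly on the combined problem. Hajnal and Komjáth [HK88] showed that, after a Cohen real is added, some uncountable graph has no induced Ramsey graph even for two colors. Large cardinals survive the addition of a Cohen real, so our theorems cannot be extended to arbitrary infinite targets. Shelah [Sh89] showed by forcing that positive partition theorems for graphs and models are consistent. Hajnal [Ha91] gave a ZFC proof for edge colorings when the target is a finite graph.

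As far as we know, the case of $k$-uniform hypergraphs with $k\ge 3$, and the general case, were previously known only to be consistent. They had not been proved from ZFC or from any large cardinal axiom.

We do not know whether Theorem 0.2 is provable in ZFC. Thus, unlike [Fr98], we do not claim that our use of a large cardinal is necessary. We do not treat classes defined by forbidden substructures.

## Introduction

We write $S(X)$ for the power set of $X$, and $S_k(X)$ for the family of its subsets of size $k$. The letter $\kappa$ always denotes an infinite cardinal. Put $\beth_0(\kappa)=\kappa$, $\beth_{m+1}(\kappa)=2^{\beth_m(\kappa)}$, and $\beth_\omega(\kappa)=\sup_m\beth_m(\kappa)$.

ERDŐS-RADO THEOREM ([ER56]). *Let $m\ge0$, let $\chi$ be an infinite cardinal, and let $\lambda=\beth_m(\chi)^+$. Every $f\colon S_{m+1}(\lambda)\to\chi$ is constant on $S_{m+1}(H)$ for some $H\subseteq\lambda$ of order type $\chi^+$.*

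An ordered structure is a linearly ordered set together with finitely many relations. A copy of $A$ in $C$ is an induced substructure of $C$ isomorphic to $A$, order included. We write $C\to(B)^A_\chi$ if and only if, for every coloring of the copies of $A$ in $C$ with $\chi$ colors, there is a copy of $B$ in which all copies of $A$ have the same color.

STRUCTURAL RAMSEY THEOREM ([AH78], [NR77]). *Let $A,B$ be finite ordered structures in the same language, and let $r$ be a positive integer. Then $C\to(B)^A_r$ for some finite $C$.*

Here are our two main results. The case $k=2$ of the first is Hajnal's theorem.

THEOREM 0.1. *Let $k\ge1$ and let $B$ be a finite $k$-uniform hypergraph. There is a $k$-uniform hypergraph $C$, with $|C|<\beth_\omega(\kappa)$, such that every coloring of the edges of $C$ with $\kappa$ colors is constant on the edges of some induced copy of $B$.*

We say that $\Theta$ is almost huge if and only if it is the critical point of an elementary embedding $j\colon V\to M$, where $M$ is a transitive class closed under sequences of length less than $j(\Theta)$.

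THEOREM 0.2. *Assume that there is an almost huge cardinal above $\kappa$. Let $A,B$ be finite ordered structures in the same language. Then $C\to(B)^A_\kappa$ for some ordered structure $C$.*

Both proofs proceed by induction on the arity. The induction forces us to allow infinitely many relations, and so we replace relations by labels.

Let $\Sigma$ be a nonempty set. A *$k$-structure* over $\Sigma$ is a linearly ordered set $A$ with a function $\ell_A$ that assigns an element of $\Sigma$ to each nonempty subset of $A$ of size at most $k$. An embedding is a strictly increasing map that preserves labels. For $E\subseteq A$, we write $A|E$ for the induced $k$-structure.

We say that a $k$-structure $C$ over $\Sigma$ is *$\kappa$-Ramsey* if and only if the following holds. For every coloring $c$ of the finite subsets of $C$ with $\kappa$ colors, there is an isomorphism invariant coloring $d$ of the finite $k$-structures over $\Sigma$ such that every finite $k$-structure $B$ over $\Sigma$ has an embedding $e\colon B\to C$ with

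$$c(e[E])=d(B|E)\quad\text{for all }E\subseteq B.$$

THEOREM 0.3. *Let $\Theta$ be almost huge, $k\ge1$, and $\kappa,|\Sigma|<\Theta$. Then there is a $\kappa$-Ramsey $k$-structure over $\Sigma$ of cardinality less than $\Theta$.*

We now describe the method, which has a parallel in [Fr98]. There, a function is attached to each finite set. A restriction on the effect of inserting one more element allows these functions to be assembled over a long well ordering. A partition property of a large cardinal then produces a finite configuration with few values, and order invariance carries that configuration back.

For Theorem 0.3 we attach an ultrafilter, instead of a function, to each finite structure. An absorption law for ultrafilters is loosely analogous to Friedman's decreasing condition. The steps are these.

(1) Place the finite structure $B$ on a subset of a large cardinal $\Lambda$.

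(2) Attach to $B$ an ultrafilter on the ways of coding its $k$-ary labels by labels of smaller arity (Lemma 3.2).

(3) Show that when an element is inserted into $B$, the new ultrafilter projects onto the old one (Lemma 3.3). This rests on the absorption law (Theorem 2.3).

(4) Given a coloring, take limits along these ultrafilters. This produces one coloring of all the finite structures placed in $\Lambda$.

(5) Use a partition property of $\Lambda$ to make the limit coloring order invariant (Lemma 4.1).

(6) Recover an actual copy of $B$ by intersecting finitely many sets of measure one (Lemma 4.3).

Theorem 0.1 uses a simpler passage of the same kind. A finite word is found inside a word of transfinite length, and homogeneity then moves it to the place where it is needed (Lemma 1.2).

## 1. Coloring edges

In this part we work in ZFC and prove Theorem 0.1. The later parts do not depend on it.

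A *$k$-pattern* over $\Sigma$ is a linearly ordered set $A$ with a function $\ell_A\colon S_k(A)\to\Sigma$. Embeddings are defined as for $k$-structures. Fix $n\ge1$.

We say that a $k$-pattern $C$ over $\Sigma$ is *$(n,\kappa)$-Ramsey* if and only if for every $c\colon S_k(C)\to\kappa$ there is $d\colon\Sigma\to\kappa$ such that every $n$ element $k$-pattern $B$ over $\Sigma$ has an embedding $e\colon B\to C$ with

$$c(e[E])=d(\ell_B(E))\quad\text{for all }E\in S_k(B).$$

Throughout this part, $\rho=\max(\kappa,|\Sigma|)$.

LEMMA 1.1. *There is an $(n,\kappa)$-Ramsey $1$-pattern over $\Sigma$ of order type $(2^\rho)^+$.*

*Proof.* Identify $\Sigma$ with a cardinal. Order $(2^\rho)^+\times\Sigma$ lexicographically, and give $(\alpha,\sigma)$ the label $\sigma$. For any coloring $c$, there are at most $2^\rho$ functions of the form $\sigma\mapsto c(\{(\alpha,\sigma)\})$. So some $\alpha_1<\dots<\alpha_n$ give the same function $d$. The pattern with labels $\sigma_1,\dots,\sigma_n$ embeds as required onto $(\alpha_1,\sigma_1),\dots,(\alpha_n,\sigma_n)$. □

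We write $\Sigma^\lambda$ for the set of functions from $\lambda$ to $\Sigma$.

LEMMA 1.2. *Let $k\ge2$, $\lambda=\beth_{k+n-1}(\rho)^+$, and $g\colon\Sigma^\lambda\times S_k(\lambda)\to\kappa$. There are $d\colon\Sigma\to\kappa$ and an infinite $H\subseteq\lambda$ with the following property. Let $I\in S_{k-1}(H)$, let $J\subseteq H$ lie above $I$ and have at most $n$ elements, and let $w\colon J\to\Sigma$. Then $w$ extends to some $h\in\Sigma^\lambda$ such that*

$$g(h,I\cup\{\delta\})=d(w(\delta))\quad\text{for all }\delta\in J.$$

*Proof.* Write each $K\in S_{k+n-1}(\lambda)$ as $I\cup\{\gamma_1<\dots<\gamma_n\}$, where $I$ consists of its first $k-1$ elements. Put

$$T(K)=\Big\{\big(h(\gamma_p),\,g(h,I\cup\{\gamma_p\})\big)_{1\le p\le n}:h\in\Sigma^\lambda\Big\}.$$

(Coloring a tuple by a set of values also occurs in [Fr98, Lemma 4.10].) Since $T(K)\subseteq(\Sigma\times\kappa)^n$, the function $T$ has at most $2^\rho$ values. By the Erdős-Rado Theorem with $\chi=2^\rho$, it has a constant value $T^*$ on $S_{k+n-1}(H)$, for some $H$ of order type $(2^\rho)^+$.

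Let $I_0$ consist of the first $k-1$ elements of $H$. By Lemma 1.1, choose $h_0\in\Sigma^\lambda$ whose restriction makes $H\setminus I_0$ an $(n,\kappa)$-Ramsey $1$-pattern. Apply this property to the coloring $\delta\mapsto g(h_0,I_0\cup\{\delta\})$, and let $d$ be the resulting function. Then $h_0$ witnesses that

$$(\sigma_p,d(\sigma_p))_{1\le p\le n}\in T^*\quad\text{for all }\sigma_1,\dots,\sigma_n\in\Sigma.$$

Now let $I,J,w$ be given. By adding larger elements of $H$ to $J$ and extending $w$, we may assume $|J|=n$. Since $T(I\cup J)=T^*$, the required $h$ exists. □

The next lemma makes the color of a $k$-set depend on its last vertex only through the level of that vertex. This is a form of the end-homogeneity used in [ER56]. Each vertex records the earlier stages of a transfinite recursion, a familiar device in the study of infinite graphs (see, e.g., [LH19, §4]).

LEMMA 1.3. *Let $k\ge2$, let $\lambda$ be an infinite cardinal, and let $C'$ be a $(k-1)$-pattern over $\Sigma^\lambda$. Put $\mu=\max(\kappa,\lambda,|C'|)$. There is a $k$-pattern $C$ over $\Sigma$, with $|C|\le(2^\mu)^+$, such that the following holds. For every $c\colon S_k(C)\to\kappa$ there are maps*

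$$\varphi\colon\lambda\times C'\to C,\qquad c'\colon S_{k-1}(C')\to\kappa^{S_k(\lambda)}$$

*such that*

(i) *if $\beta<\delta$, then $\varphi(\beta,u)<\varphi(\delta,v)$ for all $u,v$;*

(ii) *if $\delta_1<\dots<\delta_k$, $v_1<\dots<v_k$, and $E=\{\varphi(\delta_i,v_i):1\le i\le k\}$, then*

$$\ell_C(E)=\ell_{C'}(\{v_1,\dots,v_{k-1}\})(\delta_k),$$
$$c(E)=c'(\{v_1,\dots,v_{k-1}\})(\{\delta_1,\dots,\delta_k\}).$$

*Proof.* Let $\tau=(2^\mu)^+$. The elements of $C$ are the triples $(\delta,f,\xi)$, where $\delta<\lambda$, $\xi<\tau$, and $f=\langle f_\beta:\beta<\delta\rangle$ is a sequence of injections from $C'$ into $\tau$. There are at most $\tau^\mu=\tau$ triples. Order them linearly so that triples with smaller $\delta$ come first.

For such a sequence $f$, an ordinal $\beta$ below its length, and $v\in C'$, write

$$[\beta,v]_f=(\beta,\ f{\restriction}\beta,\ f_\beta(v)).$$

Consider the sets of the form

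$$\{[\delta_1,v_1]_f,\ \dots,\ [\delta_{k-1},v_{k-1}]_f,\ (\delta,f,\xi)\},\tag{$*$}$$

where $\delta_1<\dots<\delta_{k-1}<\delta$ and $v_1<\dots<v_{k-1}$. Such a set determines $\delta$, $f$ and the $\delta_i$. It also determines the $v_i$, because each $f_\beta$ is injective. Give it the label $\ell_{C'}(\{v_1,\dots,v_{k-1}\})(\delta)$. Label all other $k$-sets arbitrarily.

Let $c$ be given. We construct injections $f_\delta$, $\delta<\lambda$, by recursion. Suppose that $f=\langle f_\beta:\beta<\delta\rangle$ has been constructed. The profile of an ordinal $\xi<\tau$ is the function sending $(\delta_1,\dots,\delta_{k-1},v_1,\dots,v_{k-1})$ to the color of $(*)$. There are at most $2^\mu$ profiles, so $\tau$ many ordinals share one profile $p_\delta$. Let $f_\delta$ map $C'$ injectively into these ordinals.

Let $f$ now denote the whole sequence, and put $\varphi(\delta,v)=[\delta,v]_f$. For increasing arguments, put

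$$c'(\{v_1,\dots,v_{k-1}\})(\{\delta_1,\dots,\delta_k\})=p_{\delta_k}(\delta_1,\dots,\delta_{k-1},v_1,\dots,v_{k-1}).$$

Clause (i) holds by the choice of the ordering. The set $E$ in (ii) has the form $(*)$, with last element $(\delta_k,f{\restriction}\delta_k,f_{\delta_k}(v_k))$. This gives both equations. □

THEOREM 1.4. *For all $k\ge1$, $\kappa$ and $\Sigma$, there is an $(n,\kappa)$-Ramsey $k$-pattern over $\Sigma$ of cardinality less than $\beth_\omega(\rho)$. In particular, Theorem 0.1 holds.*

*Proof.* We use induction on $k$, for all $\kappa$ and $\Sigma$ at once. The case $k=1$ is Lemma 1.1.

Let $k\ge2$, and let $\lambda$ be as in Lemma 1.2. By induction there is an $(n,2^\lambda)$-Ramsey $(k-1)$-pattern $C'$ over $\Sigma^\lambda$, of cardinality less than $\beth_\omega(2^\lambda)=\beth_\omega(\rho)$. Let $C$ be given by Lemma 1.3. Then $|C|<\beth_\omega(\rho)$.

Let $c\colon S_k(C)\to\kappa$, and take $\varphi,c'$ from Lemma 1.3. The coloring $c'$ has at most $2^\lambda$ values, so the Ramsey property of $C'$ gives a function $d'\colon\Sigma^\lambda\to\kappa^{S_k(\lambda)}$. Apply Lemma 1.2 to $g(h,E)=d'(h)(E)$, obtaining $d$ and $H$.

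Let $B$ be an $n$ element $k$-pattern over $\Sigma$. We may assume that its ordered set is a subset of $H$. For each $I\in S_{k-1}(B)$, Lemma 1.2 gives $h_I\in\Sigma^\lambda$ such that, for all $\delta\in B$ above $I$,

$$h_I(\delta)=\ell_B(I\cup\{\delta\}),\qquad g(h_I,I\cup\{\delta\})=d(\ell_B(I\cup\{\delta\})).$$

The labels $h_I$ define a $(k-1)$-pattern $B'$ over $\Sigma^\lambda$ on the same ordered set. Choose an embedding $e'\colon B'\to C'$ with $c'(e'[I])=d'(h_I)$ for all $I$. Put $e(\delta)=\varphi(\delta,e'(\delta))$.

By Lemma 1.3 (i), $e$ is strictly increasing. Let $E=I\cup\{\delta\}\in S_k(B)$, where $\delta=\max E$. By Lemma 1.3 (ii),

$$\ell_C(e[E])=h_I(\delta)=\ell_B(E),\qquad c(e[E])=d'(h_I)(E)=d(\ell_B(E)).$$

This completes the induction.

For Theorem 0.1, order the given hypergraph arbitrarily, let $n$ be its number of vertices, and take $\Sigma=\{0,1\}$. The edges are the sets with label $1$. Extend the given edge coloring arbitrarily to the other $k$-sets. We obtain an induced copy whose edges all have color $d(1)$. □

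## 2. Large cardinals

The proof in Part 1 chooses the words $h_I$ separately. This works because the color of a $k$-set involves only one of them. The color of a larger set involves several, and we use a large cardinal to coordinate the choices.

For the rest of the paper, fix an almost huge cardinal $\Theta$ and a witness $j\colon V\to M$. We use the following standard facts (see [Ka94]).

- The cardinal $\Theta$ is measurable. Hence it is inaccessible, and every tree of height $\Theta$ with levels of size less than $\Theta$ has a branch of length $\Theta$.
- The cardinal $j(\Theta)$ is inaccessible, and $V_{j(\Theta)}\subseteq M$.
- Consequently $\Theta$ is measurable in $M$, and so the measurable cardinals are unbounded in $\Theta$.

If $\mathcal U$ is an ultrafilter, then $(\mathcal Ux)\,\psi(x)$ means that $\{x:\psi(x)\}\in\mathcal U$. This quantifier commutes with the propositional connectives, and it can be dropped when $\psi$ does not depend on $x$. We say that $\mathcal U$ is $\nu$-complete if and only if it is closed under intersections of fewer than $\nu$ sets. Principal ultrafilters are allowed.

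Let $\mathcal U,\mathcal V$ be ultrafilters on $S(\theta)$, where $\theta$ is an ordinal, and let $\eta\le\theta$. Define

$$\mathcal U\wedge\mathcal V=\{A\subseteq S(\theta):(\mathcal UX)(\mathcal VY)\ X\cap Y\in A\},$$
$$\mathcal U/\eta=\{A\subseteq S(\eta):(\mathcal UX)\ X\cap\eta\in A\}.$$

The first is the usual extension of a semigroup operation to ultrafilters [HS98]. It is not commutative. Directly from the definitions, $(\mathcal U\wedge\mathcal V)/\eta=(\mathcal U/\eta)\wedge(\mathcal V/\eta)$.

Let $\nu$ be an infinite cardinal. We say that $\mathcal U$ is a *$\nu$-measure* on $\theta$ if and only if it is a $\nu$-complete ultrafilter on $S(\theta)$ such that

(a) $(\mathcal UY)\ |Y|<\nu$;

(b) $(\mathcal UY)\ \alpha\in Y$, for each $\alpha<\theta$;

(c) $(\mathcal UY)\ f[Y]\subseteq Y$, for each partial function $f$ from $\theta$ to $\theta$.

If $\mathcal U$ is a $\nu$-measure on $\theta$, then $\mathcal U/\eta$ is a $\nu$-measure on $\eta$.

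For $\nu<\Theta$, a *$\nu$-thread* is a sequence $T=\langle T(\theta):\theta<\Theta\rangle$ such that $T(\theta)$ is a $\nu$-measure on $\theta$, and $T(\theta)/\eta=T(\eta)$ whenever $\eta\le\theta$. Coherent sequences of normal measures, and reflection from an almost huge embedding, are standard tools (see [SRK78], [Ka94, §24]). What we need from them is the following absorption law.

LEMMA 2.1. *Let $\theta<j(\Theta)$, and put $\mathcal W_\theta=\{A\subseteq S(\theta):j[\theta]\in j(A)\}$. Then $\mathcal W_\theta$ is a $\Theta$-measure on $\theta$. For every $\nu$-thread $T$,*

$$\mathcal W_\theta\wedge j(T)(\theta)=j(T)(\theta).$$

*Proof.* The function $j{\restriction}\theta$ belongs to $M$. So $\mathcal W_\theta$ is a $\Theta$-complete ultrafilter. The set $j[\theta]$ has size less than $j(\Theta)$ in $M$, contains $j(\alpha)$ for each $\alpha<\theta$, and is closed under $j(f)$ for each $f$ as in (c). This proves the first claim.

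Put $G=j(T)$. Since $j(\nu)=\nu$ and $V_{j(\Theta)}\subseteq M$, each $G(\eta)$ is a $\nu$-measure on $\eta$ in $V$, and these measures cohere under projection. Since $j$ fixes $V_\Theta$ pointwise, $G{\restriction}\Theta=T$. Applying $j$ to this equation gives $j(G){\restriction}j(\Theta)=G$.

Let $\mathcal G=G(\theta)$. By elementarity, $j(G)$ is coherent in $M$. Hence, computing in $M$,

$$j(\mathcal G)/\theta=j(G)(j(\theta))/\theta=j(G)(\theta)=\mathcal G.\tag{1}$$

In $M$, $j(\mathcal G)$ is a $\nu$-measure on $j(\theta)$. So $j(\mathcal G)$-almost every $Y$ has size less than $\nu$, and is closed under both $j{\restriction}\theta$ and its inverse. For such $Y$,

$$j[\theta]\cap Y=j[Y\cap\theta]=j(Y\cap\theta).\tag{2}$$

The second equality holds because $|Y\cap\theta|<\Theta$.

Let $A\subseteq S(\theta)$, and note that $A\in M$. By the definition of $\mathcal W_\theta$, we have $A\in\mathcal W_\theta\wedge\mathcal G$ if and only if $j[\theta]\cap Y\in j(A)$ for $j(\mathcal G)$-almost every $Y$. By (2), this holds if and only if $Y\cap\theta\in A$ for $j(\mathcal G)$-almost every $Y$. By (1), this holds if and only if $A\in\mathcal G$. □

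LEMMA 2.2. *Let $\mu,\zeta<\Theta$, and let $T_b$, $b<\zeta$, be threads. There are a cardinal $\nu$ with $\mu<\nu<\Theta$ and a $\nu$-thread $T$ such that*

$$T(\theta)\wedge T_b(\theta)=T_b(\theta)\quad\text{for all }b<\zeta\text{ and }\theta<\Theta.$$

*Proof.* Consider the following assertion: there is an infinite cardinal $\nu$, with $\mu<\nu<\Theta$, such that every $\theta<\Theta$ carries a $\nu$-measure $\mathcal W$ satisfying $\mathcal W\wedge T_b(\theta)=T_b(\theta)$ for all $b<\zeta$.

The embedding $j$ fixes $\mu$, and sends $\langle T_b:b<\zeta\rangle$ to $\langle j(T_b):b<\zeta\rangle$. By Lemma 2.1, the image of the assertion holds in $M$, with witnesses $\nu=\Theta$ and $\mathcal W=\mathcal W_\theta\in V_{j(\Theta)}$. So the assertion is true. Fix such a $\nu$.

If $\mathcal W$ is a witness for $\theta$ and $\eta\le\theta$, then $\mathcal W/\eta$ is a witness for $\eta$. Thus the witnesses, ordered by projection, form a tree of height $\Theta$. Its levels have size less than $\Theta$. Any branch of length $\Theta$ is a thread as required. □

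Let $L$ be a well ordered set and $\mu$ an infinite cardinal. A *tower of shape $L$ above $\mu$* consists of an ordinal $\Omega$, cardinals $\nu_a$, and ultrafilters $\mathcal V_a$ on $S(\Omega)$, for $a\in L$, satisfying the conditions below. Here $\mu_a=\max(\mu,\sup_{b<a}\nu_b)$.

(T1) $\mathcal V_a$ is $\mu^+$-complete.

(T2) $(\mathcal V_aY)\ \mu_a<|Y|<\nu_a$.

(T3) $(\mathcal V_aY)\ \alpha\in Y$, for each $\alpha<\Omega$.

(T4) $\mathcal V_a\wedge\mathcal V_b=\mathcal V_b$, whenever $b<a$.

THEOREM 2.3. (i) *If $|L|,\mu<\Theta$, then there is a tower of shape $L$ above $\mu$ with $\Omega<\Theta$.*

(ii) *For each $\kappa<\Theta$ there is a cardinal $\nu$, with $\kappa<\nu<\Theta$, having the following property. For every set $P$ with $|P|<\Theta$, there is a $\kappa^+$-complete ultrafilter $\mathcal K$ on $S(P)$ such that $(\mathcal KX)\,|X|<\nu$, and $(\mathcal KX)\,Z\in X$ for each $Z\in P$.*

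*Proof.* For (i), use Lemma 2.2 recursively along $L$. Choose a $\nu_a$-thread $T_a$, with $\nu_a>\mu_a^+$, such that $T_a(\theta)\wedge T_b(\theta)=T_b(\theta)$ for all $b<a$ and all $\theta$. The regularity of $\Theta$ ensures that $\mu_a<\Theta$ at each stage. Choose $\Omega<\Theta$ above all the $\nu_a$, and put $\mathcal V_a=T_a(\Omega)$.

Only the lower bound in (T2) needs comment. By (b) and $\nu_a$-completeness, $\mathcal V_a$-almost every $Y$ includes the set $\mu_a^+$.

For (ii), Lemma 2.2 with $\zeta=0$ gives a $\nu$-thread $T$ with $\nu>\kappa$. Transport $T(|P|)$ along a bijection from $|P|$ onto $P$. □

## 3. Ultrafilter assignments

Throughout this part, fix a cardinal $\kappa$, nonempty sets $\Sigma$ and $R$, and an ordinal $\Lambda$, all of size less than $\Theta$. Also fix $\sigma_0\in\Sigma$.

A *matrix* $\pi$ consists of finite sets $R_0\subseteq R$ and $F\subseteq\Lambda$, together with a function $\pi\colon R_0\times F\to\Sigma$. The elements of $R_0$ are its rows, and the elements of $F$ are its columns. Either set may be empty. A submatrix is obtained by deleting rows and columns.

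We will represent rows and columns by objects, so that each entry can be read off from the object for its row and the object for its column. We will then assign to each matrix an ultrafilter on its representations.

LEMMA 3.1. *Let $\mathcal U$ be an ultrafilter on a set $I$, and let $\mathcal V$ be an $|I|^+$-complete ultrafilter. Then $(\mathcal Ux)(\mathcal Vy)\,\psi(x,y)$ if and only if $(\mathcal Vy)(\mathcal Ux)\,\psi(x,y)$.*

*Proof.* This is well known. Let $A=\{x\in I:(\mathcal Vy)\,\psi(x,y)\}$. For each $x$, almost every $y$ satisfies $\psi(x,y)\leftrightarrow x\in A$. By completeness, almost every $y$ satisfies $\{x:\psi(x,y)\}=A$. So both assertions say that $A\in\mathcal U$. □

Well order $\Sigma$ and $R$. Let $L$ be $\Lambda\times\Sigma$ in the lexicographic order, with a new least element $0$ adjoined. Fix $\nu$ as in Theorem 2.3 (ii).

By recursion on $r\in R$, choose a tower

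$$\big(\Omega_r,\ (\nu_{r,a})_{a\in L},\ (\mathcal V_{r,a})_{a\in L}\big)$$

of shape $L$ above a cardinal $\mu_r<\Theta$, with $\Omega_r<\Theta$. We require that $\mu_r\ge\nu$, and that $\mu_r\ge2^{|\Omega_q|}$ for all $q$ preceding $r$. Write $\mu_{r,a}$ for the lower bound in (T2) for this tower. By Lemma 3.1, quantifiers belonging to different towers commute.

Put $P=S(\sup_r\Omega_r)$ and $Q=S(P)$. Both have size less than $\Theta$. Let $\mathcal K$ be the ultrafilter on $Q$ given by Theorem 2.3 (ii).

Let $r\in R$, $s\in P$ and $X\in Q$. The *$r$-level* of $(s,X)$ is the least $a\in L$, if there is one, such that

$$s\subseteq Z\quad\text{for some }Z\in X\text{ with }|Z|<\nu_{r,a}.$$

If the $r$-level exists and is a pair $(i,\sigma)$, put $\mathrm{val}(r,s,X)=\sigma$. Otherwise put $\mathrm{val}(r,s,X)=\sigma_0$.

We say that $t=((s_r)_{r\in R_0},(X_i)_{i\in F})\in P^{R_0}\times Q^F$ *represents* $\pi$ if and only if

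$$\mathrm{val}(r,s_r,X_i)=\pi(r,i)\quad\text{for all }r\in R_0\text{ and }i\in F.$$

We now define the ultrafilter assigned to $\pi$. List the columns in decreasing order, $i_1>\dots>i_n$. For $r\in R_0$, put

$$a(r,m)=(i_m,\pi(r,i_m))\quad(1\le m\le n),\qquad a(r,n+1)=0.$$

Thus $a(r,1)>\dots>a(r,n+1)$. Let $\mathbf Q_m$ be the string of quantifiers

$$(\mathcal V_{r,a(r,m)}\,Y_{r,m}),\qquad r\in R_0,$$

taken in any order. For $A\subseteq P^{R_0}\times Q^F$, we declare that $A\in\mathcal U_\pi$ if and only if

$$\mathbf Q_1\,(\mathcal KX_{i_1})\,\mathbf Q_2\,(\mathcal KX_{i_2})\cdots\mathbf Q_n\,(\mathcal KX_{i_n})\,\mathbf Q_{n+1}\quad\big((s_r)_{r\in R_0},(X_i)_{i\in F}\big)\in A,\tag{3}$$

where $s_r$ abbreviates $Y_{r,1}\cap\dots\cap Y_{r,n+1}$.

Informally, each row is represented by a set that shrinks in stages. Each column records how large that set is when the column is chosen.

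LEMMA 3.2. *$\mathcal U_\pi$ is a $\kappa^+$-complete ultrafilter, and $\mathcal U_\pi$-almost every $t$ represents $\pi$.*

*Proof.* The first claim holds because every quantifier in (3) comes from a $\kappa^+$-complete ultrafilter.

For the second claim, fix $r\in R_0$ and $1\le m\le n$, and put $a=a(r,m)$. It suffices to show that, almost everywhere, the $r$-level of $(s_r,X_{i_m})$ is $a$.

Let $Z=Y_{r,1}\cap\dots\cap Y_{r,m}$. For an assertion about $Z$ alone, all quantifiers in (3) can be dropped except those binding $Y_{r,1},\dots,Y_{r,m}$. Applying (T4) to the first two remaining quantifiers, and repeating, reduces them to the single quantifier $(\mathcal V_{r,a}Z)$. So by (T2), almost everywhere,

$$\mu_{r,a}<|Z|<\nu_{r,a}.$$

Fix values, satisfying this inequality, for the variables that precede $X_{i_m}$. For $\mathcal K$-almost every $X=X_{i_m}$, we have $Z\in X$ and $|X|<\nu$. Fix such an $X$.

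Let $N$ be the union of those members of $X$ that have size less than $\nu_{r,b}$ for some $b<a$. Then $|N|\le\nu\cdot\mu_{r,a}=\mu_{r,a}$, so we can fix $\alpha\in Z\setminus N$. By (T3), for almost all values of the remaining variables, $\alpha$ belongs to each of $Y_{r,m+1},\dots,Y_{r,n+1}$. In that case $\alpha\in s_r\subseteq Z$.

The set $Z$ shows that the $r$-level of $(s_r,X)$ is at most $a$. The point $\alpha$ shows that it is not less than $a$. □

LEMMA 3.3. *If $\pi'$ is a submatrix of $\pi$, then $\mathcal U_{\pi'}$ is the image of $\mathcal U_\pi$ under the coordinate projection.*

*Proof.* It suffices to delete one row or one column. We evaluate (3) for a set $A$ that does not depend on the deleted coordinate.

*Case* 1. The row $r$ is deleted. The quantifiers binding $Y_{r,1},\dots,Y_{r,n+1}$ can be dropped. What remains is the definition of $\mathcal U_{\pi'}$.

*Case* 2. The column $i_m$ is deleted. The quantifier $(\mathcal KX_{i_m})$ can be dropped, which makes $\mathbf Q_m$ and $\mathbf Q_{m+1}$ adjacent. Quantifiers from different towers commute. So we can rearrange $\mathbf Q_m\mathbf Q_{m+1}$ into consecutive pairs

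$$(\mathcal V_{r,a(r,m)}\,Y_{r,m})\,(\mathcal V_{r,a(r,m+1)}\,Y_{r,m+1}),\qquad r\in R_0.$$

The assertion following such a pair depends on its two variables only through $Y_{r,m}\cap Y_{r,m+1}$. By (T4), we may replace the pair by its second quantifier, and the intersection by $Y_{r,m+1}$. Doing this for each $r$ removes $\mathbf Q_m$. What remains is the definition of $\mathcal U_{\pi'}$. □

We record everything from this part that will be used later.

THEOREM 3.4. *Let $\kappa,|\Sigma|,|R|,\Lambda<\Theta$. There are nonempty sets $P,Q$ of size less than $\Theta$, a function $\mathrm{val}\colon R\times P\times Q\to\Sigma$, and an assignment of a $\kappa^+$-complete ultrafilter $\mathcal U_\pi$ on $P^{R_0}\times Q^F$ to each matrix $\pi\colon R_0\times F\to\Sigma$, such that*

(i) *$\mathcal U_\pi$-almost every $t$ represents $\pi$;*

(ii) *if $\pi'$ is a submatrix of $\pi$, then $\mathcal U_\pi$ projects onto $\mathcal U_{\pi'}$.*

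*Proof.* By Lemmas 3.2 and 3.3. □

## 4. Proofs using large cardinals

We now prove Theorems 0.3 and 0.2.

We say that a finite $k$-structure *lies in* a set $H$ of ordinals if and only if its ordered set is a subset of $H$ with the usual ordering.

We use Rowbottom's theorem in the following form (see [Ka94, §7]). If $\Lambda$ is measurable and its finite subsets are colored with fewer than $\Lambda$ colors, then there is an infinite $H\subseteq\Lambda$ such that the color of a finite subset of $H$ depends only on its size.

LEMMA 4.1. *Let $\Lambda$ be measurable and $\kappa,|\Sigma|<\Lambda$. Let $d_0$ assign a color in $\kappa$ to each finite $k$-structure over $\Sigma$ lying in $\Lambda$. There are an infinite $H\subseteq\Lambda$ and an isomorphism invariant coloring $d$ of the finite $k$-structures over $\Sigma$ such that $d_0(B)=d(B)$ whenever $B$ lies in $H$.*

*Proof.* Let $F\in S_n(\Lambda)$. Each $k$-structure $B$ on $\{0,\dots,n-1\}$ has a unique isomorphic copy $B_F$ on $F$. Color $F$ by the function $B\mapsto d_0(B_F)$. This uses at most $2^{\max(\kappa,|\Sigma|)}<\Lambda$ colors. Take $H$ from Rowbottom's theorem, and let $d(B)$ be the common value of $d_0$ on the copies of $B$ lying in $H$. □

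LEMMA 4.2. *Theorem 0.3 holds for $k=1$.*

*Proof.* Choose a measurable $\Lambda<\Theta$ above $\kappa$ and $|\Sigma|$. Well order $\Sigma$. Let $C=\Lambda\times\Sigma$ with the lexicographic order, and give $(i,\sigma)$ the label $\sigma$.

Each finite $1$-structure $B$ lying in $\Lambda$ has an embedding $e_B(i)=(i,\ell_B(\{i\}))$ into $C$, and $e_{B|E}=e_B{\restriction}E$. Given a coloring $c$, apply Lemma 4.1 to $d_0(B)=c(e_B[B])$. Every finite $1$-structure is isomorphic to some $B$ lying in $H$, and then $e_B$ is as required. □

LEMMA 4.3. *Let $k\ge2$. If Theorem 0.3 holds for $k-1$ and all $\Sigma$, then it holds for $k$ and all $\Sigma$.*

*Proof.* Choose a measurable $\Lambda<\Theta$ above $\kappa$ and $|\Sigma|$. Apply Theorem 3.4 with $R=S_{k-1}(\Lambda)$. Put

$$\Sigma'=\Sigma\times R\times P\times Q,$$

and fix an element $(\sigma_*,r_*,s_*,X_*)$ of $\Sigma'$.

We first describe how to decode a $(k-1)$-structure $D$ over $\Sigma'$. Write

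$$\ell_D(E)=(\sigma(E),r(E),s(E),X(E)).$$

Let $D^*$ be the following $k$-structure over $\Sigma$, on the same ordered set. If $0<|E|<k$, then $\ell_{D^*}(E)=\sigma(E)$. If $|E|=k$, $z=\max E$ and $I=E\setminus\{z\}$, then

$$\ell_{D^*}(E)=\mathrm{val}\big(r(I),s(I),X(\{z\})\big).$$

Every embedding of $D_1$ into $D_2$ is also an embedding of $D_1^*$ into $D_2^*$.

Since $|\Sigma'|<\Theta$, there is a $\kappa$-Ramsey $(k-1)$-structure $D$ over $\Sigma'$ with $|D|<\Theta$. We claim that $C=D^*$ is $\kappa$-Ramsey.

Let $c$ color the finite subsets of $C$. These are also the finite subsets of $D$. So the Ramsey property of $D$ gives an isomorphism invariant coloring $d'$ of the finite $(k-1)$-structures over $\Sigma'$.

Let $B$ be a $k$-structure over $\Sigma$ on a finite set $F\subseteq\Lambda$. Define a matrix $\pi_B$, with rows $S_{k-1}(F)$ and columns $F$, by

$$\pi_B(r,i)=\begin{cases}\ell_B(r\cup\{i\})&\text{if }i>\max r,\\ \sigma_*&\text{otherwise.}\end{cases}$$

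For $t=((s_r),(X_i))\in P^{S_{k-1}(F)}\times Q^F$, define a $(k-1)$-structure $B[t]$ over $\Sigma'$ on $F$. The label of a set $E$, where $0<|E|<k$, has these components.

(a) The first is $\ell_B(E)$.

(b) The second and third are $E$ and $s_E$ if $|E|=k-1$. Otherwise they are $r_*$ and $s_*$.

(c) The fourth is $X_i$ if $E=\{i\}$. Otherwise it is $X_*$.

Two facts follow from these definitions.

(A) If $t$ represents $\pi_B$, then $B[t]^*=B$.

(B) If $E\subseteq F$, then $\pi_{B|E}$ is a submatrix of $\pi_B$. If $t_E$ is the corresponding projection of $t$, then $B[t]|E=(B|E)[t_E]$.

Since $\mathcal U_{\pi_B}$ is $\kappa^+$-complete, there is a unique $d_0(B)<\kappa$ such that

$$(\mathcal U_{\pi_B}\,t)\quad d'(B[t])=d_0(B).$$

This defines $d_0$ on all finite $k$-structures over $\Sigma$ lying in $\Lambda$. Take $H$ and $d$ from Lemma 4.1.

Now let $B$ be any finite $k$-structure over $\Sigma$. We may assume that it lies in $H$. By (B) and Theorem 3.4 (ii), for each $E\subseteq B$,

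$$(\mathcal U_{\pi_B}\,t)\quad d'(B[t]|E)=d_0(B|E)=d(B|E).$$

There are only finitely many sets $E$. So by Theorem 3.4 (i), we can choose a single $t$ that satisfies all these equations and represents $\pi_B$.

By the choice of $d'$, there is an embedding $e\colon B[t]\to D$ such that $c(e[E])=d'(B[t]|E)$ for all $E\subseteq B$. By (A), $e$ is an embedding of $B$ into $C$. It satisfies $c(e[E])=d(B|E)$ for all $E\subseteq B$, as required. □

THEOREM 4.4. *Theorems 0.3 and 0.2 hold.*

*Proof.* Theorem 0.3 follows from Lemmas 4.2 and 4.3 by induction on $k$.

For Theorem 0.2, let $k\ge1$ bound the arities in the language. Consider the pairs $(U,f)$, where $U$ is a relation symbol of some arity $p$ and $f\colon\{1,\dots,p\}\to\{1,\dots,k\}$. Let $\Sigma$ be the family of all sets of such pairs.

Convert an ordered structure into a $k$-structure as follows. The label of $\{x_1<\dots<x_m\}$ is the set of all $(U,f)$ such that $f$ has range $\{1,\dots,m\}$ and $U(x_{f(1)},\dots,x_{f(p)})$ holds.

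Conversely, every $k$-structure over $\Sigma$ determines an ordered structure by the same rule, if pairs with the wrong range are ignored. Both conversions preserve embeddings, and the second undoes the first.

Let $C$ be obtained in this way from a $\kappa$-Ramsey $k$-structure over $\Sigma$. Extend the given coloring of the copies of $A$ to all finite subsets of $C$. The Ramsey property gives a copy of $B$ in which every copy of $A$ has color $d(A)$. □

Theorem 0.3 treats all finite exponents with a single $d$. It therefore gives generalized indiscernibles in the presence of omitted types, the kind of conclusion studied in [Bo18]. The deduction is the standard Ehrenfeucht-Mostowski argument.

COROLLARY 1. *Let $\Theta$ be almost huge, $k\ge1$, and $\kappa,|\Sigma|<\Theta$. There is a $k$-structure $C$ over $\Sigma$ with the following property. Let $N$ be a structure in a language of size at most $\kappa$, let $(a_x)_{x\in C}$ be a family in $N$, and let $I$ be any nonempty $k$-structure over $\Sigma$. Then there are $N'\equiv N$ and a family $(b_x)_{x\in I}$ in $N'$ such that*

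(i) *for finite $E\subseteq I$, the type of $(b_x)_{x\in E}$, listed in the order of $I$, depends only on the isomorphism type of $I|E$;*

(ii) *this is also the type of $(a_x)_{x\in E'}$ for some copy $E'$ of $I|E$ in $C$;*

(iii) *every type over the empty set that is realized in $N'$ is realized in $N$.*

*Proof.* Let $C$ be $2^\kappa$-Ramsey. Expand $N$ by Skolem functions, keeping the language of size at most $\kappa$. Color each finite $E\subseteq C$ by the complete type of $(a_x)_{x\in E}$ in the expansion, and let $d$ be given by the Ramsey property.

Introduce constants $b_x$, $x\in I$. Consider the theory asserting that $(b_x)_{x\in E}$ has type $d(I|E)$, for every finite $E\subseteq I$. Each finite part of this theory is satisfiable in the expansion of $N$, by the choice of $d$. Take a model of the theory, and let $N'$ be the Skolem hull of the constants.

Clauses (i) and (ii) are immediate. Every finite tuple in $N'$ is obtained by applying Skolem terms to some $(b_x)_{x\in E}$. The same terms, applied to a realization of $d(I|E)$ in $N$, give a tuple of the same type. This proves (iii). □
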